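# Periodicity and Proper Discontinuity in Cluster Modular Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cluster modular group acts properly discontinuously on the positive part of every cluster variety whose theta functions are Laurent polynomials. In particular, this holds whenever there is a reddening sequence. More precisely, the logarithmic size of the image of a positive point under a cluster automorphism is comparable to the size of its $g$-vectors. The hypothesis cannot be omitted. As an application of the method, we show that a Cartan-like $T$-system or $Y$-system is periodic if and only if two explicit non-negative matrices have spectral radius less than $2$. This gives the converse of a theorem of Mizuno for such systems.

## 1 Introduction

In what follows, $B$ is a skew-symmetrizable $n\times n$ integer matrix and $e_1,\dots,e_n$ is the standard basis of $\mathbb Z^n$. We write $|\cdot|$ for the maximum norm and $|\cdot|_1$ for the $\ell^1$-norm. Logarithms and inequalities of vectors are taken coordinatewise.

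### 1.1 Proper discontinuity of cluster modular groups

Fock and Goncharov [FG] attach to $B$ two cluster varieties $\mathscr A$ and $\mathscr X$, and a group $\mathcal G$ acting on both, the *cluster modular group*. The action preserves the *positive parts* $\mathscr A_{>0}$ and $\mathscr X_{>0}$, where all cluster coordinates are positive.

When $B$ comes from a triangulated surface, the positive parts are Teichmüller spaces and $\mathcal G$ is essentially the mapping class group. By Fricke's theorem the action is then *properly discontinuous*: for each compact set $K$, only finitely many $\gamma$ satisfy $\gamma K\cap K\neq\varnothing$ (see [FM, Chapter 12]). This is what makes the moduli space of curves an orbifold.

We settle the corresponding problem for all cluster varieties that satisfy cluster duality. Gross, Hacking, Keel and Kontsevich [GHKK] attach a theta function $\theta_q$ with principal coefficients to each tropical point $q\in\mathbb Z^n$. Call $B$ *theta-finite* if every $\theta_q$ is a Laurent polynomial. This is part of the duality conjecture of [FG], and it holds whenever $B$ has a reddening sequence. It therefore holds for acyclic matrices, for Grassmannians (see [SW]), for braid varieties [CGGLSS], and for moduli spaces of $\mathrm{PGL}_m$-local systems on most marked surfaces [GS].

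For $\gamma\in\mathcal G$, let $\|\gamma\|$ be the largest norm of a $g$-vector of the cluster that $\gamma$ produces from the initial one.

**Theorem 1.1.** *Let $B$ be theta-finite and let $K\subset\mathscr X_{>0}$ be compact. There is a constant $C$ such that*
$$C^{-1}\|\gamma\|\le 1+|\log(\gamma x)|\le C\|\gamma\|\qquad\text{for all }\gamma\in\mathcal G,\ x\in K.$$

**Theorem 1.2.** *Let $B$ be theta-finite.*

1. *The group $\mathcal G$ acts properly discontinuously on $\mathscr X_{>0}$ and on $\mathscr A_{>0}$. The same holds after adjoining arbitrary frozen vertices.*
2. *For a subgroup of $\mathcal G$, the following are equivalent: it is finite; it fixes a point of $\mathscr X_{>0}$; it has a relatively compact orbit in $\mathscr X_{>0}$.*
3. *Every torsion-free subgroup of $\mathcal G$ has cohomological dimension at most $\operatorname{rank}B$.*

Some hypothesis is needed. Appendix B gives $4\times4$ matrices for which both actions have infinite stabilizers.

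Proper discontinuity is one of the axioms in Ishibashi's Nielsen–Thurston theory for cluster modular groups [I1]. To our knowledge it had been verified only for special families, such as surfaces and rank two. Labourie [La] proved the related theorem for mapping class groups acting on Hitchin components.

The closest recent work is Ishibashi's fixed point theorem [I2], which provides fixed points for finite subgroups when there is a cluster Donaldson–Thomas transformation. That implication in part (2) is his. The new statement is the converse.

Our starting point is the idea of Shen and Weng [SW]. They use the equivariance of the theta basis under $\mathcal G$ to replace the rotation of the Grassmannian by a permutation of tropical points. They then count the tropical points satisfying invariant inequalities, which come from a potential.

We apply the same equivariance to the whole group and take the inequalities from a positive point. Such a point determines a tropical simplex, its *shadow*, on which every tropicalized theta function is bounded by the logarithm of its value at the point. This lets us follow the outline of Fricke's proof through the dictionary
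$$\left\{\begin{matrix}\text{hyperbolic structure}\\ \text{integral lamination}\\ \text{intersection with a triangulation}\\ \text{hyperbolic length}\end{matrix}\right\}\leftrightarrow\left\{\begin{matrix}\text{positive point}\\ \text{theta function }\theta_q\\ \text{norm }|q|\\ \text{oscillation on the shadow}\end{matrix}\right\}.$$

### 1.2 Periodicity of $T$-systems

Fix positive integers $p_1,\dots,p_r$, and non-negative integers $N^\pm_{ab}(p)$ for $1\le a,b\le r$ and $0<p<p_b$. Consider the recurrence
$$T_a(u)\,T_a(u+p_a)=\prod_{b,p}T_b(u+p)^{N^+_{ab}(p)}+\prod_{b,p}T_b(u+p)^{N^-_{ab}(p)},\qquad u\in\mathbb Z. \tag{1.1}$$
The following class of recurrences was introduced by Mizuno [M1], up to notation.

**Definition 1.3.** The recurrence (1.1) is a *cluster $T$-system* if there is a skew-symmetrizable matrix $B$, indexed by the pairs $(b,p)$ with $0\le p<p_b$, with two properties.

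* The entry $B_{(b,p),(a,0)}$ vanishes for $p=0$. For $p>0$, its positive and negative parts are $N^+_{ab}(p)$ and $N^-_{ab}(p)$.
* Mutating at $(1,0),\dots,(r,0)$ and then renaming each $(b,p)$ as $(b,\,p-1\bmod p_b)$ returns $B$.

The system is *Cartan-like* if $N^\pm_{ab}(p)=N^\pm_{ab}(p_b-p)$ for all $a,b,p$.

For each $u$ the variables $T_b(u+p)$, $0\le p<p_b$, then form a cluster, and the shift $u\mapsto u+1$ is an element of $\mathcal G$. Its action on $\mathscr X$ is the associated *$Y$-system*. A system is *periodic* if some positive power of the shift acts trivially. Define $r\times r$ matrices
$$N_\pm=\Big(\sum_pN^\pm_{ab}(p)\Big)_{a,b},\qquad C_\pm=2\,\mathrm{Id}-N_\pm .$$

**Theorem 1.4.** *For a Cartan-like cluster $T$-system, the following are equivalent.*

1. *The $T$-system, or equivalently the $Y$-system, is periodic.*
2. *There is a vector $\nu>0$ with $C_+\nu>0$ and $C_-\nu>0$.*
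3. *Both $N_+$ and $N_-$ have spectral radius less than $2$.*

Theta-finiteness is not assumed here. For example, $T(u)T(u+2)=T(u+1)+1$ has $(N_+,N_-)=(1,0)$ and is periodic. The Somos-4 recurrence has $(N_+,N_-)=(2,2)$ and is not.

The implication (1)⇒(2) is due to Mizuno [M1], who calls (2) simultaneous positivity. Periodicity has so far been proved one family at a time:

* Zamolodchikov's systems, by Fomin and Zelevinsky [FZ1], and pairs of Dynkin diagrams, by Keller [Ke];
* the systems of non-simply-laced quantum affine algebras [IIKKN], and the sine-Gordon systems [NS];
* the case $r=2$, by Mizuno [M2].

For bipartite recurrent quivers, where all $p_a=2$, the equivalence is a theorem of Galashin and Pylyavskyy [GP]. Chin [Ch] extended it to skew-symmetrizable matrices. Both proofs pass through a classification.

Theorem 1.4 allows arbitrary $r$ and arbitrary time shifts, and its proof uses neither classification nor categorification. Unlike the results on individual families, it gives no closed formula for the period.

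## 2 Main definitions

### 2.1 Seeds and the cluster modular group

We use principal coefficients $y_1,\dots,y_n$ as in [FZ2]. Seeds are labelled, and are obtained from the initial seed by mutations and permutations of the labels. A seed $t$ has a cluster $(A_{j;t})$, an exchange matrix $B^t$, and $c$-vectors $c_{j;t}\in\mathbb Z^n$. Its exchange relations are
$$A_{k;t}A'_{k;t}=y^{[c_{k;t}]_+}\prod_iA_{i;t}^{[B^t_{ik}]_+}+y^{[-c_{k;t}]_+}\prod_iA_{i;t}^{[-B^t_{ik}]_+}, \tag{2.1}$$
where $[s]_+=\max(s,0)$.

Let $X_{k;t}$ be the first monomial on the right divided by the second. We omit $t$ for the initial seed, where $c_k=e_k$. Thus $X^\alpha=y^\alpha A^{B\alpha}$ for $\alpha\in\mathbb Z^n$. The $X_{k;t}$ are subtraction-free rational functions of $X_1,\dots,X_n$, and they are the cluster coordinates on $\mathscr X$ [FZ2, Proposition 3.9].

A seed is determined by its cluster. Whether a mutation sequence returns to its starting seed does not depend on the coefficients, and can equally be tested on $\mathscr X$ [Na]. Hence an element $\gamma\in\mathcal G$ is the same as a seed $t$ with $B^t=B$. It acts on $\mathscr X_{>0}=\mathbb R^n_{>0}$ by
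$$\gamma x=(X_{1;t}(x),\dots,X_{n;t}(x)),$$
and on $\mathscr A_{>0}$ by the functions $A_{j;t}|_{y=1}$.

### 2.2 Theta functions

For $q\in\mathbb Z^n$, the theta function has the form
$$\theta_q=A^qF_q(X),$$
where $F_q$ is a power series with non-negative integer coefficients and constant term $1$. Its definition is recalled in Appendix A. Call $q$ *finite* if $F_q$ is a polynomial. Call a function *universally positive* if, for every seed, it is a Laurent polynomial with non-negative integer coefficients in $y$ and the cluster of that seed.

**Theorem 2.1** ([GHKK, Theorems 0.3, 1.24 and 4.9, Corollary 5.5, Propositions 3.6, 6.4 and 7.1]).

* (a) *Each cluster variable $A_{j;t}$ equals $\theta_g$, where $g=g_{j;t}$ is its $g$-vector. Each $c$-vector is either $\ge0$ or $\le0$.*
* (b) *The product $\theta_p\theta_q$ is $\theta_{p+q}$ plus a possibly infinite non-negative combination of terms $y^\alpha\theta_s$. In particular, $F_{p+q}\le F_pF_q$ coefficientwise.*
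* (c) *If $q$ is finite, then $\theta_q$ is universally positive.*
* (d) *If $q$ is finite and $B^t=B$, then $A_t^{\,q}F_q(X_t)=y^\alpha\theta_{q'}$ for some $\alpha\in\mathbb Z^n$ and some finite $q'$.*

Part (d) is the equivariance of the theta basis under $\mathcal G$.

By (a), the element $\gamma=t$ is determined by its $g$-vectors, and $\|\gamma\|=\max_j|g_{j;t}|\ge 1$. So only finitely many $\gamma$ have $\|\gamma\|$ below a given bound.

By (b), the matrix $B$ is theta-finite as soon as $-e_1,\dots,-e_n$ are finite. These vectors are the $g$-vectors at the end of a reddening sequence, so such a sequence implies theta-finiteness.

We need two more facts, which belong to the theory of valuative independence of Cheung, Magee, Mandel and Muller [CMMM]. Appendix A proves them in the form used here.

**Proposition 2.2.**

1. *If $q$ is finite and $k\ge1$, the Newton polytope of $F_{kq}$ is $k$ times that of $F_q$.*
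2. *Let $\omega\in\mathbb R^n$ have $\mathbb Q$-linearly independent coordinates. For finite $q$, let $\alpha_\omega(q)$ be the exponent of $F_q$ that maximizes $\langle\omega,\cdot\rangle$. Then $q\mapsto q+B\alpha_\omega(q)$ is injective on the set of finite $q$.*

### 2.3 Tropicalization

For a subtraction-free rational function $f(A,y)$, put
$$f^{\rm trop}(v,\eta)=\lim_{R\to\infty}R^{-1}\log f(\exp Rv,\exp R\eta),\qquad v,\eta\in\mathbb R^n.$$
This operation turns products into sums and sums into maxima. If $f$ is a Laurent polynomial with non-negative coefficients, then $f^{\rm trop}$ is convex. For finite $q$,
$$\theta_q^{\rm trop}(v,\eta)=\max_\alpha\big(\langle q+B\alpha,v\rangle+\langle\alpha,\eta\rangle\big), \tag{2.2}$$
where $\alpha$ runs over the exponents of $F_q$.

## 3 Tropical shadows of positive points

In this section we attach a simplex to a positive point and use it to measure theta functions. Fix $z,\eta\in\mathbb R^n$, and let $P$ be the point $A=\exp z$, $y=\exp\eta$.

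### 3.1 The shadow

Put
$$\varepsilon_k=\log\big(1+\exp(-|\log X_k(P)|)\big),\qquad\varepsilon=\min_k\varepsilon_k>0 .$$

**Definition 3.1.** The *shadow* of $P$ is the $n$-dimensional simplex
$$\Sigma=\operatorname{conv}(z,\ z-\varepsilon e_1,\ \dots,\ z-\varepsilon e_n).$$

**Lemma 3.2.** *If $f\neq0$ is universally positive, then $f^{\rm trop}(v,\eta)\le\log f(P)$ for all $v\in\Sigma$.*

*Proof.* Say that a seed *matches* $v$ if each of its cluster variables $A'$ satisfies $(A')^{\rm trop}(v,\eta)=\log A'(P)$. In that case, expand $f$ in this seed. Then $f^{\rm trop}(v,\eta)$ is the logarithm of the largest value at $P$ of a monomial in the expansion. The non-zero coefficients are at least $1$, so the inequality holds at $v$.

The initial seed matches $z$. We claim that its mutation at $k$ matches $v=z-\varepsilon_ke_k$. Only the new variable needs checking. Write (2.1) as $A_kA_k'=M_++M_-$. The monomials $M_\pm$ do not involve $A_k$, and $M_+/M_-=X_k$. Therefore
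$$\begin{aligned}(A'_k)^{\rm trop}(v,\eta)&=\log\max\big(M_+(P),M_-(P)\big)+\varepsilon_k-z_k\\&=\log\big(M_+(P)+M_-(P)\big)-z_k=\log A'_k(P).\end{aligned}$$

The inequality thus holds at $z$ and at each $z-\varepsilon_ke_k$. By convexity it holds on their convex hull, which contains $\Sigma$. ∎

**Example 3.3.** In type $A_2$, let $y=1$ and let $A_1=A_2$ be the golden ratio $\phi$. All five cluster variables equal $\phi$ at this point, and $\varepsilon=\log\phi$. The shadow has vertices $(\varepsilon,\varepsilon)$, $(0,\varepsilon)$ and $(\varepsilon,0)$. The variable $(1+A_2)/A_1$ tropicalizes to $[v_2]_+-v_1$, which attains the bound $\varepsilon$ at the second vertex.

### 3.2 Oscillation of theta functions

For finite $q$, write $h_q(v)=\theta_q^{\rm trop}(v,\eta)$ and
$$\operatorname{osc}_P(q)=\max_\Sigma h_q-\min_\Sigma h_q .$$
The next proposition holds for every $B$.

**Proposition 3.4.** *For $R\ge0$, the number of finite $q$ with $\operatorname{osc}_P(q)\le R$ is at most $\big(1+2(n+1)R/\varepsilon\big)^n$.*

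*Proof.* Let $S$ be a finite set of such $q$. Let $v_0$ be the barycenter of $\Sigma$, and let $\delta=\varepsilon/(n+1)$. Then $v_0\pm\delta e_i\in\Sigma$ for all $i$.

Choose $\omega$ with $\mathbb Q$-independent coordinates close to $B^{\mathsf T}v_0+\eta$. If it is close enough, then for every $q\in S$ the exponent $\alpha_\omega(q)$ attains the maximum in (2.2) at $v_0$. For $m=q+B\alpha_\omega(q)$ this gives
$$h_q(v_0\pm\delta e_i)\ge h_q(v_0)\pm\delta m_i .$$
Hence $|m|\le R/\delta$. By Proposition 2.2(2), distinct $q$ give distinct $m\in\mathbb Z^n$, and the bound follows. ∎

When all theta functions are Laurent polynomials, this count becomes a bound on $q$ itself.

**Proposition 3.5.** *Let $B$ be theta-finite, and let $(z,\eta)$ range over a compact set. There is a constant $C_1$ such that*
$$|q|\le C_1\big(1+\operatorname{osc}_P(q)\big)\qquad\text{for all }q\in\mathbb Z^n.$$

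*Proof.* Let $L$ bound all $|h_{\pm e_j}|$ on $\Sigma$. Both $L$ and $\varepsilon^{-1}$ are bounded uniformly in $P$. By Theorem 2.1(b) we have $h_{p+q}\le h_p+h_q$, and therefore
$$|h_p-h_q|\le L|p-q|_1\quad\text{on }\Sigma .$$
By Proposition 2.2(1) we have $h_{kq}=kh_q$ for integers $k\ge0$.

Let $N=|q|>0$. For $0\le k\le N$, choose $q_k\in\mathbb Z^n$ with $|q_k-kq/N|\le\frac12$. These points are distinct, since in a coordinate where $q$ equals $\pm N$, the point $q_k$ equals $\pm k$. On $\Sigma$,
$$\Big|h_{q_k}-\frac kNh_q\Big|=\frac1N\,|h_{Nq_k}-h_{kq}|\le\frac{Ln}2 .$$
Thus $\operatorname{osc}_P(q_k)\le1+Ln$ whenever $k\le N/(1+\operatorname{osc}_P(q))$. Applying Proposition 3.4 to these points gives
$$\frac{N}{1+\operatorname{osc}_P(q)}\le\Big(1+\frac{2(n+1)(1+Ln)}{\varepsilon}\Big)^n. \qquad ∎$$

## 4 Proper discontinuity

In this section $B$ is theta-finite.

### 4.1 Growth of orbits

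Given $x\in\mathscr X_{>0}$, take $z=0$ and $\eta=\log x$, so that $X(P)=x$. Equivariance bounds the oscillation of the new cluster variables in terms of $\gamma x$ alone.

**Lemma 4.1.** *If $\gamma\in\mathcal G$ is given by the seed $t$, then*
$$\operatorname{osc}_P(g_{j;t})\le\log F_{-e_j}(\gamma x).$$

*Proof.* Put $f=A_{j;t}$ and $f^*=A_{j;t}^{-1}F_{-e_j}(X_t)$. Both are universally positive by Theorem 2.1(a), (c) and (d).

The product $ff^*=F_{-e_j}(X_t)$ is a polynomial in $X_t$ with non-negative coefficients and constant term $1$. Hence $f^{\rm trop}+(f^*)^{\rm trop}\ge0$. Applying Lemma 3.2 to both functions, we obtain for $v\in\Sigma$
$$-\log f^*(P)\le f^{\rm trop}(v,\eta)\le\log f(P).$$
The two bounds differ by $\log(ff^*)(P)=\log F_{-e_j}(\gamma x)$. ∎

*Proof of Theorem 1.1.* Implied constants depend only on $B$ and $K$. Proposition 3.5 and Lemma 4.1 give
$$|g_{j;t}|\le C_1\big(1+\log F_{-e_j}(\gamma x)\big).$$
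The $F_{-e_j}$ are fixed polynomials, so the right side is $O(1+|\log\gamma x|)$. This proves the first inequality.

For the second, the definition of $X_{j;t}$ gives
$$\log X_{j;t}(x)=\langle c_{j;t},\log x\rangle+\sum_iB_{ij}\log F_{g_{i;t}}(x).$$
By Theorem 2.1(b), $F_q$ is bounded coefficientwise by a product of $|q|_1$ polynomials $F_{\pm e_i}$. Hence $\deg F_q=O(|q|)$ and $0\le\log F_q(x)=O(|q|)$. It remains to bound $c_{j;t}$.

Set $y=0$ in (2.1) with $k=j$. By Theorem 2.1(a), $g_{j;t}$ and the $g$-vector of $A'_{j;t}$ add up to $\sum_i[\pm B_{ij}]_+g_{i;t}$ for one choice of sign. So the $g$-vector of $A'_{j;t}$ is $O(\|\gamma\|)$, and the left side of (2.1) has degree $O(\|\gamma\|)$ in $y$. The right side has no cancellation, so its degree is at least $|c_{j;t}|$. ∎

The proof also shows that $\|\gamma\|$ is comparable to the largest exponent, in absolute value, in the Laurent polynomials $A_{j;t}$. Their degree growth under iteration can therefore be read from any single positive orbit.

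### 4.2 Consequences for the group

*Proof of Theorem 1.2.* (1) Let $K\subset\mathscr X_{>0}$ be compact. If $\gamma K\cap K\ne\varnothing$, then Theorem 1.1 bounds $\|\gamma\|$. There are only finitely many such $\gamma$.

Now adjoin any set of frozen vertices, possibly empty. Both positive parts of the new ensemble map continuously and equivariantly to $\mathscr X_{>0}$, through the unfrozen $X$-coordinates. The new modular group maps to $\mathcal G$. By Section 2.1, an element of the kernel only permutes frozen vertices, so the kernel is finite. Both actions are therefore properly discontinuous.

(2) A fixed point is a compact orbit, and a subgroup with a relatively compact orbit is finite by (1). For completeness we include the convexity argument for the remaining implication (cf. [I2]).

Let $H$ be a finite subgroup, and put
$$\vartheta_\alpha=X^\alpha F_{B\alpha}(X)=y^\alpha\theta_{B\alpha},\qquad W=\sum_{\gamma\in H}\sum_j(\vartheta_{e_j}+\vartheta_{-e_j})\circ\gamma .$$
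By Theorem 2.1(d), $W$ is a Laurent polynomial with non-negative coefficients in $(A,y)$, or equivalently in $(A,X)$. It depends only on $X$, and it contains every monomial $X_j^{\pm1}$. It is thus a proper, strictly convex function of $\log X$. Since $W$ is $H$-invariant, $H$ fixes its unique minimum.

(3) The image of $\mathscr A_{>0}$ in $\mathscr X_{>0}$ is invariant. In logarithmic coordinates it is the linear space $\operatorname{im}B^{\mathsf T}$. A torsion-free subgroup acts on it freely and properly discontinuously. It is therefore the fundamental group of an aspherical manifold of dimension $\operatorname{rank}B$. ∎

## 5 Periodicity of $T$-systems

We now apply Section 3 to a cluster $T$-system, without assuming theta-finiteness. We first construct a constant positive solution. Its shadow bounds the tropical solutions from above, and the recurrence then bounds them from below.

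The first lemma is a specialization of Mizuno's symplectic relation [M1].

**Lemma 5.1.** *There is a positive diagonal matrix $D$ with $C_+^{\mathsf T}DC_-=C_-^{\mathsf T}DC_+$.*

*Proof.* Choose $d_i>0$ with $B_{ij}d_j=-B_{ji}d_i$. Mutations preserve this condition, so the set of such $d$ is stable under the renaming in Definition 1.3. After averaging, we may assume that $d_{(b,p)}=d_b$. Put $D=\operatorname{diag}(d_1,\dots,d_r)$.

Extend $w,w'\in\mathbb R^r$ to all indices by $w_{(b,p)}=w_b$ and $w'_{(b,p)}=w'_b$, and consider
$$\Omega=\sum_{i,j}B_{ij}d_jw_iw'_j .$$
For an index $k$, let $S_\pm=\sum_i[\pm B_{ik}]_+w_i$, and define $S'_\pm$ in the same way from $w'$.

Mutation at $k$ negates row and column $k$. It adds $[B_{ik}]_+[B_{kj}]_+-[-B_{ik}]_+[-B_{kj}]_+$ to every other entry $B_{ij}$. So it changes $\Omega$ by
$$\begin{aligned}&d_k\big(S_+S'_--S_-S'_+-2(S_+-S_-)w'_k+2w_k(S'_+-S'_-)\big)\\&\quad=d_k\big((2w_k-S_+)(2w'_k-S'_-)-(2w_k-S_-)(2w'_k-S'_+)\big).\end{aligned}$$

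For $k=(a,0)$ we have $2w_k-S_\pm=(C_\pm w)_a$. These $r$ indices are pairwise non-adjacent, so mutating at one does not affect the columns of the others. The $r$ mutations followed by the renaming return $B$, and the renaming preserves $d$, $w$ and $w'$. The total change is therefore zero, which is the claim. ∎

**Lemma 5.2.** *Condition (3) of Theorem 1.4 implies condition (2), and implies that (1.1) has a constant positive solution.*

*Proof.* The matrices $C_\pm^{-1}=\frac12\sum_{k\ge0}(N_\pm/2)^k$ and their transposes send positive vectors to positive vectors. Let $\mathbf 1=(1,\dots,1)$, and define $\nu$ by
$$C_+^{\mathsf T}DC_-\,\nu=C_-^{\mathsf T}DC_+\,\nu=\mathbf 1 .$$
Then $C_\pm\nu=D^{-1}(C_\mp^{\mathsf T})^{-1}\mathbf 1>0$, and hence $\nu>0$.

As in the bipartite case [GP], such a vector produces a fixed point. Define
$$\Phi(z)_a=\tfrac12\log\big(\exp(N_+z)_a+\exp(N_-z)_a\big).$$
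For $R$ large and $0\le z\le R\nu$,
$$0\le\Phi(z)_a\le\tfrac12\log2+\tfrac R2\max_\pm(N_\pm\nu)_a\le R\nu_a .$$
By Brouwer's theorem $\Phi$ has a fixed point $z$. Then $T_a(u)=\exp z_a$ solves (1.1). ∎

The next lemma is the only place where the Cartan-like condition is used.

**Lemma 5.3.** *Suppose that the system is Cartan-like and that $N_+$ has spectral radius less than $2$. There is a constant $C_2$ with the following property. If $\kappa\ge0$ and the numbers $s_a(u)\ge0$ satisfy*
$$s_a(u)+s_a(u+p_a)-\sum_{b,p}N^+_{ab}(p)\,s_b(u+p)\le\kappa\qquad\text{for all }a,u, \tag{5.1}$$
*then $s_a(u)\le C_2\kappa$ for all $a,u$.*

*Proof.* Let $\xi=(C_+^{\mathsf T})^{-1}\mathbf 1>0$, so that $\sum_a\xi_a(N_+)_{ab}=2\xi_b-1$. Put $\bar p=\max_bp_b$. Choose an integer $L>\bar p$ so large that
$$\frac L{L-\bar p}\,(2\xi_b-1)\le2\xi_b-\frac12\qquad\text{for all }b .$$

Fix $u_0\in\mathbb Z$ and let $\varphi(u)=[L-|u-u_0|]_+$. For $0<p<p_b$ we have
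$$\varphi(u-p)+\varphi(u-p_b+p)\le\frac L{L-\bar p}\big(\varphi(u)+\varphi(u-p_b)\big). \tag{5.2}$$
Indeed, if $u_0\notin[u-p_b,u]$, then $\varphi$ is convex on this interval. Otherwise its values there lie between $L-\bar p$ and $L$.

Multiply (5.1) by $\xi_a\varphi(u)$ and sum over $a$ and $u$. This sum is finite. On the left, the coefficient of $s_b(u)$ is
$$\xi_b\big(\varphi(u)+\varphi(u-p_b)\big)-\sum_{a,p}\xi_aN^+_{ab}(p)\,\varphi(u-p).$$
Pair $p$ with $p_b-p$, using the Cartan-like condition. By (5.2), the coefficient is at least $\frac14(\varphi(u)+\varphi(u-p_b))$. Since all $s_b(u)\ge0$ and $\sum_u\varphi(u)=L^2$, we conclude that
$$\tfrac14L\,s_b(u_0)\le\kappa L^2\sum_a\xi_a. \qquad ∎$$

*Proof of Theorem 1.4.* The two kinds of periodicity in (1) are equivalent by Section 2.1.

(1)⇒(2). Set all initial values equal to $1$. By the Laurent phenomenon, all $T_a(u)$ are positive integers. Let $\nu_a\ge0$ be the sum of $\log T_a(u)$ over one period. The left side of (1.1) exceeds each of the two terms on the right. Hence $2\nu>N_\pm\nu\ge0$.

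(2)⇒(3). This is the Perron–Frobenius bound for non-negative matrices.

(3)⇒(1). Let $T_a(u)=\exp z_a$ be the constant solution of Lemma 5.2. Take for $P$ the point with $z_{(b,p)}=z_b$ and $\eta=0$, and let $\Sigma$ be its shadow. Let $g_a(u)$ be the $g$-vector of the cluster variable $T_a(u)$. Then $\theta_{g_a(u)}(P)=\exp z_a$. For $v\in\Sigma$, Lemma 3.2 shows that
$$s_a(u):=z_a-h_{g_a(u)}(v)\ge0 .$$

Since $\eta=0$, the coefficients disappear when the exchange relations are tropicalized. Therefore
$$h_{g_a(u)}+h_{g_a(u+p_a)}\ge\sum_{b,p}N^+_{ab}(p)\,h_{g_b(u+p)} .$$
This gives (5.1) with $\kappa=|C_+z|$. By Lemma 5.3, $\operatorname{osc}_P(g_a(u))\le C_2\kappa$ for all $a$ and $u$.

By Proposition 3.4, only finitely many vectors $g_a(u)$ occur. So the labelled clusters at two different times coincide, and the shift has finite order. ∎

**Remark 5.4.** If $B$ is theta-finite, Theorem 1.4 holds without the Cartan-like condition. Indeed, Lemma 5.2 gives a fixed point in $\mathscr A_{>0}$, and Theorem 1.2(1) applies. We do not know whether both hypotheses can be dropped at once.

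## A Generalities on broken lines

We summarize what is needed from [GHKK, Sections 1 and 3], projected to the exponents of $A$.

**Walls.** The scattering diagram of $B$ is a countable family of rational polyhedral cones of codimension one in $\mathbb R^n$, called walls. The hyperplane of a wall is the kernel of a primitive integral covector $\lambda$. It determines a primitive vector $\beta\in\mathbb Z^n_{\ge0}$ with $\lambda(B\beta)=0$. The wall carries a series in $X^\beta$ with constant term $1$. By [GHKK, Theorem 1.13], these series may be taken to have non-negative integer coefficients.

The singular locus lies in a countable union of rational subspaces of codimension two. The walls through a non-singular point $x$ lie in one hyperplane and contain $x$ in their relative interiors. Let $f_x$ be the product of their series.

**Broken lines.** Fix $Q\in\mathbb R^n_{>0}$ with $\mathbb Q$-independent coordinates. A *broken line* for $q\ne0$ is a piecewise linear path that comes from infinity, avoids the singular locus, and ends at $Q$. Each segment has an exponent $m$ and velocity $-m$, and the first exponent is $q$.

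When the path crosses walls at $x$, it selects a term $X^{j\beta}$ of $f_x^{|\lambda(m)|}$, and its exponent becomes $m+jB\beta$. Only finitely many selections have $j\ne0$. The series $F_q$ is the sum, over all broken lines, of the products of the selected terms with their coefficients. Also $F_0=1$.

A line contributing $X^\alpha$ has final exponent $q+B\alpha$. This is non-zero, because a selection preserves $\lambda(m)\neq0$.

*Proof of Proposition 2.2.* The perturbation in part (2) follows the idea of the taut broken lines of [CMMM].

(1) One inclusion follows from $F_{kq}\le F_q^k$. For the other, take a broken line for $q$ contributing $X^\alpha$, and multiply all its exponents and selections by $k$. If $X^{j\beta}$ occurs in $f_x^d$, then $X^{kj\beta}$ occurs in $f_x^{kd}$, by positivity. So $X^{k\alpha}$ occurs in $F_{kq}$.

(2) Suppose that $q\ne q'$ have the same image. Both are non-zero, since only $0$ has image $0$. Choose broken lines $\ell$ and $\ell'$ contributing $\alpha=\alpha_\omega(q)$ and $\alpha'=\alpha_\omega(q')$.

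The two lines have the same final exponent. Traced backwards from $Q$, they coincide as long as their selections agree. As $q\neq q'$, there is a point $x$ after which they coincide and at which they select different terms $X^{j\beta}$ and $X^{j'\beta}$. Both terms occur in $f_x^d$, where $d=|\lambda(m)|$ and $m$ is the common outgoing exponent.

Let $x_1,\dots,x_s$ be the later points with non-zero selections. At $x_i$, write the selection as $\rho_i|\lambda_i(m_i)|\beta_i$, where $m_i$ is the incoming exponent and $\rho_i\in\mathbb Q_{>0}$.

For small rational $\tau>0$, perturb the data of $\ell$ as follows. Keep the selections before $x$, replace $j$ by $j+\tau(j'-j)$, and keep the ratios $\rho_i$ afterwards. The signs of the $\lambda_i(m_i)$ do not change, so the exponent is transformed at each $x_i$ by a fixed linear shear. The total selection becomes
$$\alpha+\tau(j'-j)\,\zeta,$$
where $\zeta\in\mathbb Q^n$ depends only on $\beta$ and on the common part of $\ell$ and $\ell'$.

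We have $\zeta\ne0$. If $B\beta=0$, then $\zeta=\beta$. Otherwise $B\zeta$ is the image of $B\beta$ under a product of shears, and so is non-zero.

Next we realize the perturbed data by a broken line. Multiply all exponents and selections by a sufficiently divisible integer $k$. Trace a path backwards from $Q$ with the new directions, turning at the same hyperplanes. It avoids the singular locus, because all the data are rational and $Q$ lies on no rational hyperplane.

The selections of $\ell$ and the term $X^{j'\beta}$ are produced by finitely many walls. For small $\tau$, the new turning points still lie on these walls. Each new selection is a product of old terms at that point, with powers that add up to the required power of the wall function. By positivity, it is allowed. Hence $k(\alpha+\tau(j'-j)\zeta)$ is an exponent of $F_{kq}$.

By (1) and the maximality of $\alpha$, we get $(j'-j)\langle\omega,\zeta\rangle\le0$. The same argument for $\ell'$ gives $(j-j')\langle\omega,\zeta\rangle\le0$. Thus $\langle\omega,\zeta\rangle=0$, which contradicts the choice of $\omega$. ∎

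## B Example of an improper action

Let $B$ be the matrix of an oriented $4$-cycle with $m\ge2$ arrows on each side, so that $B_{i,i+1}=m=-B_{i+1,i}$ for $i\in\mathbb Z/4$. Mutating at $1$ and $3$ gives $-B$, and then mutating at $2$ and $4$ returns $B$. Let $\gamma\in\mathcal G$ be the resulting element.

On points of $\mathscr A_{>0}$ with $A_1=A_3=a_0$ and $A_2=A_4=a_1$, these mutations follow the recurrence
$$a_{k+1}a_{k-1}=2a_k^m .$$
Starting from $a_0=a_1=1$, the ratio $a_{k+1}/a_k$ at least doubles at each step. So $\gamma$ has infinite order.

When $X_k=1$, mutation at $k$ multiplies $X_j$ by $2^{-B_{kj}}$. The contributions of opposite vertices cancel, so $\gamma$ fixes $(1,1,1,1)\in\mathscr X_{>0}$. For $m\ge3$, it also fixes the point of $\mathscr A_{>0}$ with all coordinates equal to $2^{-1/(m-2)}$. Thus for $m\ge3$ neither action is properly discontinuous.

## References

[CGGLSS] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, Cluster structures on braid varieties, *J. Amer. Math. Soc.* 38 (2025).

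[CMMM] M.-W. Cheung, T. Magee, T. Mandel, G. Muller, Valuative independence and cluster theta reciprocity, preprint, 2025.

[Ch] A. Chin, Classification of Zamolodchikov periodic cluster algebras, preprint, 2025.

[FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

[FG] V.V. Fock, A.B. Goncharov, Cluster ensembles, quantization and the dilogarithm, *Ann. Sci. Éc. Norm. Supér.* 42 (2009).

[FZ1] S. Fomin, A. Zelevinsky, $Y$-systems and generalized associahedra, *Ann. of Math.* 158 (2003).

[FZ2] S. Fomin, A. Zelevinsky, Cluster algebras IV: Coefficients, *Compos. Math.* 143 (2007).

[GP] P. Galashin, P. Pylyavskyy, The classification of Zamolodchikov periodic quivers, *Amer. J. Math.* 141 (2019), arXiv:1603.03942.

[GS] A.B. Goncharov, L. Shen, Donaldson–Thomas transformations of moduli spaces of $G$-local systems, *Adv. Math.* 327 (2018).

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, Canonical bases for cluster algebras, *J. Amer. Math. Soc.* 31 (2018), arXiv:1411.1394.

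[IIKKN] R. Inoue, O. Iyama, B. Keller, A. Kuniba, T. Nakanishi, Periodicities of T-systems and Y-systems, dilogarithm identities, and cluster algebras I, II, *Publ. Res. Inst. Math. Sci.* 49 (2013).

[I1] T. Ishibashi, On a Nielsen–Thurston classification theory for cluster modular groups, *Ann. Inst. Fourier* 69 (2019).

[I2] T. Ishibashi, Fixed point theorem for cluster modular groups, arXiv:2603.14338.

[Ke] B. Keller, The periodicity conjecture for pairs of Dynkin diagrams, *Ann. of Math.* 177 (2013).

[La] F. Labourie, Cross ratios, Anosov representations and the energy functional on Teichmüller space, *Ann. Sci. Éc. Norm. Supér.* 41 (2008).

[M1] Y. Mizuno, Difference equations arising from cluster algebras, *J. Algebraic Combin.* 54 (2021).

[M2] Y. Mizuno, Periodic $Y$-systems and Nahm sums: the rank 2 case, preprint, 2023.

[Na] T. Nakanishi, Synchronicity phenomenon in cluster patterns, *J. Lond. Math. Soc.* 103 (2021).

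[NS] T. Nakanishi, S. Stella, Wonder of sine-Gordon $Y$-systems, *Trans. Amer. Math. Soc.* 368 (2016).

[SW] L. Shen, D. Weng, Cyclic sieving and cluster duality of Grassmannian, *SIGMA* 16 (2020), 067, arXiv:1803.06901.
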